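\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem*{GFL}{Generic Freeness Lemma}
\newtheorem*{blanktheorem}{Theorem}
\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}

\title{A short proof of generic freeness for local cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

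\begin{document}

\begin{abstract}
Let $R$ be a smooth algebra over a Noetherian domain $A$ that contains a field.
We give a short proof of the theorem of Cid-Ruiz and Smirnov that the local cohomology modules $\HH_I^i(R)$ become free over $A$ once a single nonzero element of $A$ is inverted.
The proof needs neither Bernstein--Sato polynomials nor Gr\"obner bases.
It also removes the hypothesis on the regular locus of $A$ that was imposed in positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}

A module $M$ over a domain $A$ is \emph{generically free} if $M_a = M \otimes_A A_a$ is $A_a$-free for some $0 \neq a \in A$.
The basic source of such modules is a lemma of Grothendieck \cite[Lemme 6.9.2]{EGA}:

\begin{GFL}
If $S$ is an algebra of finite type over a Noetherian domain $A$, then every finitely generated $S$-module is generically free over $A$.
\end{GFL}

Local cohomology modules are rarely finitely generated, so the lemma does not apply to them directly.
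For $R$ of finite type over $A$ and $M$ a finitely generated $R$-module, Smith \cite{Smith} proved that $\HH_I^i(M)$ is generically free when $R/I$ is module-finite over $A$; Hochster and Yao \cite{HY} have since extended her work.
For arbitrary ideals in a smooth algebra, one has the main theorem of \cite{CRS}:

\begin{blanktheorem}[{Cid-Ruiz -- Smirnov \cite[Theorem B]{CRS}}]
Let $R$ be a smooth algebra over a Noetherian domain $A$ that contains a field.
If the characteristic is positive, assume also that $A$ is regular on a nonempty open subset of $\Spec(A)$.
Then, for each ideal $I \subset R$, all the modules $\HH_I^i(R)$ become free over one localization $A_a$ with $a \neq 0$.
\end{blanktheorem}

Ballico, Cid-Ruiz and Singh \cite{BCS} recently applied this theorem to the cohomology of thickenings.
The only earlier proof that we know of is the original one.
In characteristic zero, it develops the ring $D_{R/A}$ of $A$-linear differential operators and shows that each $R_f$ is finitely generated over it after localizing $A$.
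This requires infinitely many values of a Bernstein--Sato polynomial to be units in a single localization of $A$.
That is deduced from Kashiwara's rationality theorem \cite{Kashiwara}, whose proof uses resolution of singularities.
In positive characteristic, the original proof combines Lyubeznik's roots of $F$-modules \cite{LyuF} with Gr\"obner bases over $A$ for Frobenius powers of submodules.

Our goal is to prove the theorem without these tools.
The argument gives a slightly stronger statement, in which the regular locus plays no role.

\begin{headthm}[Theorem \ref{thm_main}]
\label{thmA}
Let $R$ be a smooth algebra over a Noetherian domain $A$ that contains a field, and let $I \subset R$ be an ideal.
Then one can find $0 \neq a \in A$ such that $\HH_I^i(R) \otimes_A A_a$ is $A_a$-free for every $i \ge 0$.
\end{headthm}

The idea is to treat the parameters of the base as further variables.
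Freeness of all the modules $\HH_I^i(R)$ survives any base change, so we may take $A$ to be \'etale over $\kk[t_1,\ldots,t_d]$, where $\kk$ is the prime field.
Locally, $R$ is then \'etale over $\kk[t_1,\ldots,t_d,x_1,\ldots,x_r]$, and we argue as follows.
\begin{enumerate}[\rm (a)]
\item In characteristic zero, we differentiate with respect to the $t$'s as well as the $x$'s.
A dimension count shows that $\HH_I^i(R)$ is finitely generated over a Weyl algebra over $\QQ$, with no element of $A$ inverted.
The derivatives in the $t$'s are not $A$-linear, but they become $A$-linear on an associated graded module, and this is enough for Grothendieck's lemma.
\item In positive characteristic, $\HH_I^i(R)$ is built from two finitely generated modules by applying the Frobenius functor and forming extensions.
A monomial basis shows that this functor preserves freeness over $A$.
\end{enumerate}

The individual ingredients are known; our contribution is the reduction that makes them sufficient.
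The use of $D$-modules and $F$-modules to prove finiteness results for local cohomology is due to Lyubeznik \cite{LyuD,LyuF}.
The dimension count is Bernstein's \cite{Bernstein}, with Joseph's proof of the lower bound (see \cite[Chapters 9 and 10]{Coutinho}), and we include it in full.
Applying generic freeness to an associated graded module goes back to Quillen \cite{Quillen}; see also \cite[\S 3.3]{HTT} and \cite[Theorem 4.1]{CRS}.
The filtration in (b) is essentially that of \cite[Corollary 6.7]{CRS}.
No result of \cite{CRS} is used.
Beyond textbook commutative algebra, we quote only Grothendieck's lemma, the standard facts on smooth and \'etale maps in Remark \ref{rem_etale}, and a theorem of Bass that serves to pass from projective to free modules.

\subsection*{Outline}
Section \ref{sect_free} contains two formal lemmas on freeness.
Section \ref{sect_etale} contains one lemma on \'etale algebras for each characteristic.
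Theorem \ref{thmA} is deduced in Section \ref{sect_lc}.

\smallskip
\noindent
\textbf{Convention.}
The Weyl algebra is the only noncommutative ring that appears, and its modules are left modules.
Numbered references to \cite{CRS} follow the arXiv version.

\section{Filtrations, resolutions and base change}
\label{sect_free}

This section records the ways in which freeness will be transferred from one module to another.
We use the following theorem of Bass \cite[Corollary 4.5]{Bass}: \emph{over a Noetherian domain, a projective module that is not finitely generated is free.}

\begin{lemma}
\label{lem_free}
A module $M$ over a Noetherian domain $A$ is generically free in each of the following cases:
\begin{enumerate}[\rm (i)]
\item $M$ is the union of submodules $0 = M_{-1} \subset M_0 \subset M_1 \subset \cdots$, and $\gr(M) = \bigoplus_{j \ge 0} M_j/M_{j-1}$ is generically free.
\item There is an exact sequence $0 \to M \to N^1 \to \cdots \to N^s \to 0$ with every $N^j$ generically free.
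\end{enumerate}
\end{lemma}

\begin{proof}
(i) Localize so that $\gr(M)$ is free.
Its direct summands $M_j/M_{j-1}$ are projective, so each inclusion $M_{j-1} \subset M_j$ splits.
Hence $M \cong \gr(M)$.

(ii) Localize so that every $N^j$ is free.
The sequence then splits, starting from the right, and so $M$ is projective.
If $M$ is finitely generated, apply Grothendieck's lemma; otherwise, apply Bass's theorem.
\end{proof}

\begin{lemma}
\label{lem_base_change}
Let $C^\bullet$ be a bounded complex of flat modules over a ring $A$, and suppose that every $\HH^i(C^\bullet)$ is free.
Then, for any $A$-algebra $B$ and any $i$, the $B$-module $\HH^i(C^\bullet \otimes_A B)$ is isomorphic to $\HH^i(C^\bullet) \otimes_A B$, and hence is free.
\end{lemma}

\begin{proof}
Write $Z^i$ for the cocycles and $Y^i$ for the coboundaries.
The exact sequences
$$
0 \to Y^i \to Z^i \to \HH^i(C^\bullet) \to 0
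\qquad \text{and} \qquad
0 \to Z^{i-1} \to C^{i-1} \to Y^i \to 0
$$
show, by descending induction on $i$, that all $Z^i$ and $Y^i$ are flat.
Thus both sequences remain exact after tensoring with $B$, which gives the isomorphism.
\end{proof}

\section{\'Etale algebras over a polynomial ring}
\label{sect_etale}

Here we examine how derivations and the Frobenius map act in the presence of \'etale coordinates.
For a ring $S$ of prime characteristic $p$, let $S'$ denote $S$ with its usual left module structure and with the right module structure $u \cdot v = uv^p$.
The Frobenius functor is $F_S(M) = S' \otimes_S M$.
It commutes with localization and takes free $S$-modules to free $S$-modules.

\begin{remark}
\label{rem_etale}
We use the following standard facts.
\begin{enumerate}[\rm (i)]
\item A smooth $A$-algebra has the form $R_0 \otimes_{A_0} A$, where $A_0 \subset A$ is a finitely generated subring and $R_0$ is smooth over $A_0$ \cite[Tag 00TP]{Stacks}.
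\item If $R$ is smooth over $A$, then there are $g_1,\ldots,g_s \in R$ with $(g_1,\ldots,g_s) = R$ such that each $R_{g_j}$ is \'etale over a polynomial ring over $A$ \cite[Tag 054L]{Stacks}.
\item If $A$ is a domain of finite type over a perfect field $\kk$, then $A_a$ is \'etale over a polynomial ring $\kk[t_1,\ldots,t_d]$ for some $a \neq 0$.
(Take the $t$'s to be a separating transcendence basis of the fraction field.)
\item If $P \to S$ is \'etale, then $\dim(S) \le \dim(P)$, and each derivation of $P$ extends uniquely to a derivation of $S$.
\item If $P \to S$ is an \'etale map in characteristic $p$, then the map $P' \otimes_P S \to S'$ given by $u \otimes v \mapsto uv^p$ is bijective \cite[Tag 0EBS]{Stacks}.
\end{enumerate}
\end{remark}

Let $S$ be \'etale over $\QQ[y_1,\ldots,y_n]$.
By Remark \ref{rem_etale}(iv), the partial derivatives $\partial_1,\ldots,\partial_n$ extend to $S$.
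The extensions commute, since their commutators are derivations that extend zero.
Thus $S$ is a module over the Weyl algebra $W = \QQ[y_1,\ldots,y_n]\langle \partial_1,\ldots,\partial_n\rangle$.

\begin{lemma}[cf.~\cite{Bernstein}]
\label{lem_Weyl}
An \'etale $\QQ[y_1,\ldots,y_n]$-algebra $S$ has finite length as a $W$-module.
\end{lemma}

\begin{proof}
The monomials $y^\alpha\partial^\beta$ form a $\QQ$-basis of $W$.
Let $W_j$ be the span of those with $|\alpha|+|\beta| \le j$.
By a filtration of a $W$-module $N$ we mean a chain of finite dimensional subspaces $N_0 \subset N_1 \subset \cdots$ with union $N$ and with $W_1N_j \subset N_{j+1}$.

\emph{Upper bound.}
Let $V \subset S$ be a finite dimensional subspace that contains $1,y_1,\ldots,y_n$ and generates $S$ as a $\QQ$-algebra.
Choose $c \ge 1$ with $\partial_l(V) \subset V^c$ for all $l$.
By the Leibniz rule, $S_j = V^{cj}$ is a filtration of $S$.
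The affine Hilbert polynomial of $S$ has degree $\dim(S) \le n$, so there is a constant $\gamma$ with $\dim_\QQ(S_j) \le \gamma j^n$ for all $j \ge 1$.

\emph{Lower bound.}
Let $N$ be a nonzero filtered $W$-module, and fix $e$ with $N_e \neq 0$.
We claim that $wN_{e+j} \neq 0$ for all $0 \neq w \in W_j$, and we argue by induction on $j$.
The claim is clear if $w$ is a scalar.
Otherwise, there is $z \in \{y_1,\ldots,y_n,\partial_1,\ldots,\partial_n\}$ with $0 \neq wz-zw \in W_{j-1}$.
Indeed, up to sign, these $2n$ commutators are the formal partial derivatives of $w$ written in the monomial basis.
If $w$ killed $N_{e+j}$, then $wz-zw$ would kill $N_{e+j-1}$, contrary to the induction hypothesis.
The claim says that $W_j$ embeds in $\Hom_\QQ(N_{e+j},N_{e+2j})$.
Hence
$$
\dim_\QQ(N_{3j})^2 \;\ge\; \dim_\QQ(W_j) \;=\; \binom{j+2n}{2n} \;\ge\; \frac{j^{2n}}{(2n)!}
\qquad \text{for all } j \ge e.
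$$

Now let $0 = L_0 \subsetneq L_1 \subsetneq \cdots \subsetneq L_\ell = S$ be a chain of $W$-submodules.
Filter $L_k/L_{k-1}$ by the images of the spaces $L_k \cap S_j$.
For fixed $j$, the dimensions of these images add up to $\dim_\QQ(S_j)$.
The two bounds give $\ell j^n/\sqrt{(2n)!} \le \gamma(3j)^n$ for $j \gg 0$, and so $\ell \le 3^n\gamma\sqrt{(2n)!}$.
\end{proof}

The lemma for positive characteristic is a form of the classical freeness of the relative Frobenius map in \'etale coordinates.

\begin{lemma}
\label{lem_Frob}
Let $B$ be a ring of prime characteristic $p$ and let $S$ be \'etale over $P = B[x_1,\ldots,x_r]$.
For every $S$-module $M$, there is a $B$-linear isomorphism
$$
F_S(M) \;\cong\; F_B(M)^{\oplus p^r}
$$
that is natural in $M$.
In particular, if $M$ is $B$-free, then so is $F_S(M)$.
\end{lemma}

\begin{proof}
Remark \ref{rem_etale}(v) gives $F_S(M) \cong P' \otimes_P S \otimes_S M = P' \otimes_P M$.
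As a $(B,P)$-bimodule,
$$
P' \;=\; \bigoplus_{0 \le \alpha_1,\ldots,\alpha_r < p} x^\alpha\, B[x_1^p,\ldots,x_r^p].
$$
The map $b \otimes v \mapsto x^\alpha bv^p$ is a bimodule isomorphism from $B' \otimes_B P$ onto the summand indexed by $\alpha$.
Tensoring with $M$ over $P$ finishes the proof.
\end{proof}

\section{Generic freeness of local cohomology}
\label{sect_lc}

We now turn to Theorem \ref{thmA}.
For a sequence $\mathbf{f} = f_1,\ldots,f_m$ in a ring $R$ and a subset $J \subset \{1,\ldots,m\}$, put $f_J = \prod_{j \in J} f_j$.
The \v{C}ech complex $C^\bullet(\mathbf{f};R)$ has terms $C^i = \bigoplus_{|J| = i} R_{f_J}$.
When $R$ is Noetherian and $I = (\mathbf{f})$, its cohomology modules are the $\HH_I^i(R)$.
These vanish for $i > m$, so generic freeness may be proved for one $i$ at a time.
The first two subsections deal with the following situation.

\begin{setup}
\label{setup_coord}
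Let $\kk$ be $\QQ$ or $\FF_p$.
Let $A$ be a domain that is \'etale over $\kk[t_1,\ldots,t_d]$, and let $R$ be \'etale over $A[x_1,\ldots,x_r]$.
Thus $R$ is \'etale over $\kk[y_1,\ldots,y_n]$, where $n = d+r$ and the $y$'s are the $t$'s together with the $x$'s.
Fix an ideal $I = (f_1,\ldots,f_m) \subset R$ and an integer $i \ge 0$.
Put $C^\bullet = C^\bullet(\mathbf{f};R)$ and $M = \HH_I^i(R)$.
\end{setup}

\subsection{Characteristic zero}
In this case we filter $M$ by the order of differentiation in all $n$ variables.

\begin{proposition}
\label{prop_zero}
In Setup \ref{setup_coord} with $\kk = \QQ$, the module $M$ is generically free over $A$.
\end{proposition}

\begin{proof}
Each $R_{f_J}$ is \'etale over $\QQ[y_1,\ldots,y_n]$, and the localization maps commute with the $\partial_l$.
By Lemma \ref{lem_Weyl}, $C^\bullet$ is a complex of $W$-modules of finite length.
Hence $M$ is generated over $W$ by finitely many elements $h_1,\ldots,h_b$.
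It also inherits from $C^i$ the rule
\begin{equation}
\label{eq_Leibniz}
\partial_l(uh) \;=\; u\,\partial_l(h) + \partial_l(u)\,h \qquad \text{for } u \in R,\ h \in M.
\end{equation}
Consider the $R$-submodules
$$
M_j \;=\; \sum_{k=1}^b \, \sum_{|\beta| \le j} R \cdot \partial^\beta h_k,
$$
whose union is $M$.
By \eqref{eq_Leibniz}, we have $\partial_l(M_j) \subset M_{j+1}$, and the induced maps $\xi_l \colon M_j/M_{j-1} \to M_{j+1}/M_j$ are $R$-linear.
The $\xi_l$ commute with each other.
Therefore $\gr(M)$ is a module over the polynomial ring $R[\xi_1,\ldots,\xi_n]$, and it is generated by $h_1,\ldots,h_b \in M_0$.
This ring is of finite type over $A$, so $\gr(M)$ is generically free by Grothendieck's lemma.
Now apply Lemma \ref{lem_free}(i).
\end{proof}

\subsection{Positive characteristic}
In this case we filter $M$ by the images of Koszul cohomology.

\begin{proposition}
\label{prop_pos}
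In Setup \ref{setup_coord} with $\kk = \FF_p$, the module $M$ is generically free over $A$.
\end{proposition}

\begin{proof}
Put $F = F_R$.
Lemma \ref{lem_Frob}, applied with $B = \FF_p$ and the variables $y_1,\ldots,y_n$, gives a natural isomorphism of abelian groups $F(N) \cong N^{\oplus p^n}$.
Thus $F$ is exact.

Let $K_e^\bullet$ be the cohomological Koszul complex on $f_1^{p^e},\ldots,f_m^{p^e}$.
Let $\iota_e \colon K_e^\bullet \to C^\bullet$ send the basis element indexed by $J$ to $1/f_J^{p^e} \in R_{f_J}$.
These maps exhibit $C^\bullet$ as the direct limit of the $K_e^\bullet$.
Hence the images $M_e$ of the maps $\HH^i(\iota_e)$ form an increasing chain of finitely generated $R$-submodules with union $M$.

The isomorphisms $F(R_{f_J}) \to R_{f_J}$ given by $u \otimes v \mapsto uv^p$ identify $F(C^\bullet)$ with $C^\bullet$.
In the same way $F(K_e^\bullet)$ is identified with $K_{e+1}^\bullet$, and then $F(\iota_e)$ becomes $\iota_{e+1}$.
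Since $F$ is exact, it commutes with cohomology and with images.
We obtain an isomorphism $F(M) \cong M$ that carries $F(M_e)$ onto $M_{e+1}$ for every $e$.
Consequently,
\begin{equation}
\label{eq_Frob}
M_{e+2}/M_{e+1} \;\cong\; F(M_{e+1}/M_e) \qquad \text{for all } e \ge 0.
\end{equation}

By Grothendieck's lemma, there is $0 \neq a \in A$ such that $(M_0)_a$ and $(M_1/M_0)_a$ are $A_a$-free.
Localize \eqref{eq_Frob} at $a$ and apply Lemma \ref{lem_Frob} with $B = A_a$ and $S = R_a$.
By induction on $e$, every $(M_{e+1}/M_e)_a$ is $A_a$-free.
Now apply Lemma \ref{lem_free}(i).
\end{proof}

\subsection{The general case}
It remains to cover $\Spec(R)$ by coordinate charts and to change the base.

\begin{theorem}
\label{thm_main}
Let $R$ be a smooth algebra over a Noetherian domain $A$ that contains a field, and let $I \subset R$ be an ideal.
Then one can find $0 \neq a \in A$ such that $\HH_I^i(R) \otimes_A A_a$ is $A_a$-free for every $i \ge 0$.
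\end{theorem}

\begin{proof}
Let $\kk$ be the prime field of $A$, and let $\mathbf{f} = f_1,\ldots,f_m$ generate $I$.

Suppose first that $A$ is \'etale over a polynomial ring over $\kk$.
Put $M = \HH_I^i(R)$, and take $g_1,\ldots,g_s$ as in Remark \ref{rem_etale}(ii).
Since they generate the unit ideal, the sequence
$$
0 \to M \to \bigoplus_{|J|=1} M_{g_J} \to \bigoplus_{|J|=2} M_{g_J} \to \cdots \to M_{g_1 \cdots g_s} \to 0
$$
is exact.
For $J \neq \emptyset$, the ring $R_{g_J}$ is \'etale over a polynomial ring over $A$.
So $M_{g_J} \cong \HH_I^i(R_{g_J})$ is generically free, by Proposition \ref{prop_zero} or Proposition \ref{prop_pos}.
Lemma \ref{lem_free}(ii) shows that $M$ is generically free, which settles this case.

In general, write $R = R_0 \otimes_{A_0} A$ as in Remark \ref{rem_etale}(i).
After adjoining $\kk$ and finitely many elements of $A$ to $A_0$, we may assume that $A_0 \subset A$ is a domain of finite type over $\kk$ and that $\mathbf{f}$ is the image of a sequence $\mathbf{f}_0$ in $R_0$.
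By Remark \ref{rem_etale}(iii) and the first case, there is $0 \neq a \in A_0$ such that all the cohomology modules of
$$
C_0^\bullet \;=\; C^\bullet(\mathbf{f}_0;R_0)_a
$$
are free over $(A_0)_a$.
The terms of $C_0^\bullet$ are flat over $(A_0)_a$, because $R_0$ is smooth over $A_0$.
We also have
$$
C_0^\bullet \otimes_{(A_0)_a} A_a \;\cong\; C^\bullet(\mathbf{f};R)_a.
$$
By Lemma \ref{lem_base_change}, the cohomology modules $\HH_I^i(R)_a$ of this complex are all $A_a$-free.
\end{proof}

\begin{remark}
The last paragraph does not use that $A$ is Noetherian.
Hence the theorem holds for any domain $A$ containing a field, provided that $I$ is finitely generated and $\HH_I^i(R)$ is defined by the \v{C}ech complex.
The field is needed, however: as noted in \cite{CRS}, generic freeness fails over $\ZZ$ by \cite[Example 3.3]{BBLSZ}.
\end{remark}

\end{document}
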